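\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Efimov effect on a lattice]{The Efimov effect on a lattice.
Discrete spectrum asymptotics by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(K)$ be the Hamiltonian, at total quasi-momentum $K$, of three
particles on $\Z^3$ with zero-range attraction. Suppose that no pair has
negative energy and that at least two pairs have a zero energy resonance.
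A short self-contained proof is given of the theorem of Albeverio, Lakaev
and Muminov on the number $N(K,z)$ of eigenvalues below $z\le0$:
$$
\lim_{(K,z)\to(0,0)}\frac{N(K,z)}{|\log(|K|^2+|z|)|}=\cU_0,
\qquad 0<\cU_0<\infty .
$$
The number $N(K,z)$ is written exactly as the integral of a density, and
the limit is taken under the integral sign. This needs only an upper bound
and a pointwise limit for the Birman--Schwinger kernel. No approximation in
operator norm and no limit theorem for Toeplitz operators is used. The
finiteness of the discrete spectrum below the essential spectrum for small
$K\neq0$ is also reproved.
\end{abstract}

\maketitle

\section{Introduction}

Three particles in $\R^3$ can have infinitely many bound states although no
two of them bind. This happens when at least two pairs have a zero energy
resonance, as predicted by Efimov \cite{Ef}. The first proof is due to
Yafaev \cite{Ya}, and variational proofs followed in \cite{OS,Ta1}. Sobolev
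\cite{So} showed that the number of eigenvalues below $z<0$ grows like
$\cU_0|\log|z||$, with a coefficient determined by the mass ratios; see
also \cite{Ta2}.

On a lattice the spectrum depends on the total quasi-momentum $K$. Identical
particles were treated in \cite{La,AL}. For three different particles,
Albeverio, Lakaev and Muminov \cite{ALM} proved that
$$
N(0,z)\sim\cU_0|\log|z||\quad(z\to-0),\qquad
N(K,0)\sim2\cU_0|\log|K||\quad(K\to0),
$$
and that for small $K\ne0$ only finitely many eigenvalues lie below the
essential spectrum.

The proof of the asymptotics in \cite{ALM} follows \cite{So}. The
two-particle determinant is expanded with a remainder. The
Birman--Schwinger operator is then replaced, in several steps, by a
truncated convolution, and each error has to be compact and norm continuous
up to the threshold. A stability lemma shows that these errors do not affect
the leading term. Finally, a Toeplitz-type limit theorem for the truncated
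convolution, together with the continuity and positivity of its coefficient,
is taken from \cite{So}. This scheme remains the standard one; see
\cite{ADL,BT} and, most recently, \cite{La26}.

We count the eigenvalues of the Birman--Schwinger operator $T$ itself. If
$T_X$ are the columns of its kernel and
$f(s)=s^{-2}\mathbf 1_{(1,\infty)}(s)$, then
\begin{equation}\label{idea}
N(K,z)=\int\bigl(f(T)T_X,T_X\bigr)\,dX .
\end{equation}
The integrand is at most $\|T_X\|^2$, and it behaves well under
\emph{strong} convergence of operators. Pointwise convergence of the
rescaled kernel therefore suffices to find its limit. It turns out that, on
average, each unit interval of $\log|p|$ in the range of momenta
$(|K|^2+|z|)^{1/2}\ll|p|\ll1$ contributes $2\cU_0$ to \eqref{idea}, while
the momenta outside this range are negligible. This gives both asymptotics
at once. About the limit operator we need only that $1$ is not an
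eigenvalue and that there is spectrum above $1$. Neither fact requires
spherical harmonics or the evaluation of its symbol.

The theorems are those of \cite{ALM}, and several ingredients are also
borrowed. The Birman--Schwinger reduction comes from \cite{Ya,So,ALM}, and
the logarithmic variables and the limit kernel from \cite{So}. The
amplitude--phase form \eqref{u} of the pair energy, and the plan of proving
finiteness by a Hilbert--Schmidt bound at the threshold, come from
\cite{ALM}. Averaging local spectral measures is familiar from the theory
of the integrated density of states \cite{PF} and is close to the moment
method of \cite{KMS}. Logarithmic spectral densities of Hankel and Hardy
kernel matrices are studied in \cite{Fe,Pu}. Our contribution is the direct
application of \eqref{idea} to the three-particle problem, for which we know
no earlier reference, and the resulting reduction of the two-particle
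analysis to Lemma \ref{det}. No result of the papers just cited is used in
the proofs.

The paper is arranged as follows. Section 2 defines the operators and
Section 3 states the results. Section 4 treats the two-particle determinant.
Section 5 contains the Birman--Schwinger principle and the finiteness
theorem. The asymptotics is derived in Section 6, which uses only Lemmas
\ref{det} and \ref{BS}.

We use the following conventions. Always
$\{\alpha,\beta,\gamma\}=\{1,2,3\}$. The torus $\T^3$ is identified with
$(-\pi,\pi]^3$, which defines $|p|$, and
$\langle g\rangle=(2\pi)^{-3}\int_{\T^3}g\,dq$ is the mean in the variable
$q$. Positive constants $c,C$ depend only on the masses and the couplings.
For a bounded self-adjoint operator $A$, we write $n(s,A)$ for the rank of
its spectral projection onto $(s,\infty)$.

\section{The energy operator and its fibers}

Let $l_\alpha>0$ be the inverse masses, let $\mu_\alpha>0$ be the coupling
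of the pair $\{\beta,\gamma\}$, and let $\Delta_\alpha$ be the lattice
Laplacian in $x_\alpha\in\Z^3$. The Hamiltonian on $\ell^2((\Z^3)^3)$ is
$$
\widehat H=-\frac12\sum_\alpha l_\alpha\Delta_\alpha
-\sum_\alpha\mu_\alpha\delta_{x_\beta x_\gamma}.
$$
After the Fourier transform it is a direct integral of operators $H(K)$,
$K\in\T^3$, acting in $L^2(\F_K)$. Here
$\F_K=\{(k_1,k_2,k_3)\in(\T^3)^3:k_1+k_2+k_3=K\}$ carries the measure
$dk_\alpha dk_\beta$, which is the same for all $\alpha\ne\beta$. Explicitly,
$$
H(K)=H_0(K)-\sum_\alpha\mu_\alpha J_\alpha J_\alpha^*,
$$
where $J_\alpha:L^2(\T^3)\to L^2(\F_K)$ is the isometry
$(J_\alpha v)(k_1,k_2,k_3)=(2\pi)^{-3/2}v(k_\alpha)$. In the coordinates
$p=k_\alpha$, $q=k_\beta$, the operator $H_0(K)$ is multiplication by
$$
E_{\alpha\beta}(p,q)=l_\alpha\eps(p)+l_\beta\eps(q)+l_\gamma\eps(K-p-q),
\qquad \eps(p)=\sum_{j=1}^3(1-\cos p^{(j)}).
$$
Let $E_{\min}(K)$ be the minimum of this function. Since
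$c|p|^2\le\eps(p)\le|p|^2/2$ on $\T^3$,
\begin{equation}\label{E}
E_{\alpha\beta}(p,q)\ge c(|p|^2+|q|^2),\qquad
c|K|^2\le E_{\min}(K)\le C|K|^2 .
\end{equation}
We put
$$
a_\alpha=l_\beta+l_\gamma,\qquad
\Lambda=l_1l_2+l_2l_3+l_3l_1=a_\alpha a_\beta-l_\gamma^2 .
$$

\section{Statement of the main results}

The pair $\{\beta,\gamma\}$ has a zero energy resonance exactly when
$\mu_\alpha$ equals
$$
\mu_\alpha^0=\bigl\langle(a_\alpha\eps(q))^{-1}\bigr\rangle^{-1}.
$$
In this case we call the index $\alpha$ \emph{resonant}.

\begin{hypothesis}\label{hyp}
$\mu_\alpha\le\mu_\alpha^0$ for all $\alpha$, and at least two indices are
resonant.
\end{hypothesis}

This is assumed from now on. Let $\tau_\ess(K)$ be the bottom of the
essential spectrum of $H(K)$, and put $N(K,z)=n(0,z-H(K))$. For
$z\le\tau_\ess(K)$ this is the number of eigenvalues below $z$, counted with
multiplicity. For $z>\tau_\ess(K)$ it is infinite.

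\begin{theorem}\label{finite}
$N(K,\tau_\ess(K))<\infty$ for all sufficiently small $K\ne0$.
\end{theorem}

\begin{theorem}\label{main}
There is $\cU_0\in(0,\infty)$ such that
\begin{equation}\label{joint}
\frac{N(K,z)}{|\log(|K|^2+|z|)|}\to\cU_0
\qquad\text{as }(K,z)\to(0,0),\ z\le0 .
\end{equation}
In particular $\tau_\ess(0)=0$, the operator $H(0)$ has infinitely many
negative eigenvalues, and
$$
\lim_{z\to-0}\frac{N(0,z)}{|\log|z||}
=\lim_{K\to0}\frac{N(K,0)}{2|\log|K||}=\cU_0 .
$$
\end{theorem}

\begin{remark}
These statements contain Theorems 4.6 and 4.7 of \cite{ALM}. The masses,
taken there to be distinct, are arbitrary here. The constant $\cU_0$ is
given by Sobolev's formula \eqref{U0}. It depends only on the ratios
$l_\alpha/l_\beta$ and on which indices are resonant.
\end{remark}

\section{The two-particle determinant}

For $z<E_{\min}(K)$ and $p\in\T^3$ let
$$
D_\alpha(p)=D_\alpha(K,z;p)
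=\mu_\alpha^{-1}-\bigl\langle(E_{\alpha\beta}(p,q)-z)^{-1}\bigr\rangle .
$$
Up to the factor $\mu_\alpha$, this is the Fredholm determinant of the pair
$\{\beta,\gamma\}$ with quasi-momentum $k=K-p$ and energy
$z-l_\alpha\eps(p)$. It does not depend on the choice of $\beta$, is smooth
in $(p,z)$, and decreases strictly in $z$.

We compare $D_\alpha$ with the increasing function of one variable
$$
\Gamma_\alpha(s)=\Bigl\langle\frac1{a_\alpha\eps(q)}
-\frac1{a_\alpha\eps(q)+s}\Bigr\rangle,\qquad s>0 .
$$
The substitution $q=(2s/a_\alpha)^{1/2}v$ and dominated convergence give
\begin{equation}\label{Gamma}
\lim_{s\to0}\frac{\Gamma_\alpha(s)}{\sqrt s}
=\frac{(2/a_\alpha)^{3/2}}{(2\pi)^3}\int_{\R^3}\frac{dv}{|v|^2(|v|^2+1)}
=\frac1{\sqrt2\,\pi a_\alpha^{3/2}} .
\end{equation}
Hence $\Gamma_\alpha(s)\ge c\sqrt s$ on bounded intervals. There are two
comparisons.

First, let $s=l_\alpha\eps(p)-z>0$. Then $E_{\alpha\beta}(p,q)-z$ is a convex
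combination of $a_\alpha\eps(q)+s$ and $a_\alpha\eps(k-q)+s$, and the
reciprocals of these two functions have the same mean. By convexity of $1/x$,
\begin{equation}\label{convex}
D_\alpha(p)\ge\Gamma_\alpha(l_\alpha\eps(p)-z)>0 .
\end{equation}

Second, $l_\beta\cos y+l_\gamma\cos(x-y)$ is a sinusoid in $y$ with amplitude
$$
r(x)=|l_\beta+l_\gamma e^{ix}|
=a_\alpha-\frac{l_\beta l_\gamma}{2a_\alpha}x^2+O(x^4).
$$
So a translation in $q$ turns $E_{\alpha\beta}(p,q)-z$ into
\begin{equation}\label{u}
\begin{gathered}
u(p,q)=w(p)+\sum_{j}r(k^{(j)})(1-\cos q^{(j)}),\\
w(p)=l_\alpha\eps(p)+\sum_j\bigl(a_\alpha-r(k^{(j)})\bigr)-z,
\end{gathered}
\end{equation}
and $\min w=E_{\min}(K)-z$. For small $k$ we have
$u=(w+a_\alpha\eps(q))(1+O(|k|^2))$ uniformly in $q$ and $w>0$. Therefore
\begin{equation}\label{local}
D_\alpha(p)=\Bigl(\frac1{\mu_\alpha}-\frac1{\mu_\alpha^0}\Bigr)
+\Gamma_\alpha(w(p))+O(|k|^2).
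\end{equation}

\begin{lemma}\label{det}
Let $z\le0$, and let $\rho=(|K|^2+|z|)^{1/2}$ be positive and sufficiently
small.

{\rm(i)} $D_\alpha(p)\ge c(|p|+\rho)$ for all $p\in\T^3$.

{\rm(ii)} Fix $p\in\R^3\setminus\{0\}$. If $\delta\to+0$ and
$\rho/\delta\to0$, then $\delta^{-1}D_\alpha(\delta p)$ tends to
$\sqrt\Lambda\,|p|/(2\pi a_\alpha^2)$ for resonant $\alpha$, and to $+\infty$
otherwise.
\end{lemma}

\begin{proof}
(i) For $|p|\ge\rho$ use \eqref{convex}. For $|p|<\rho$ we have
$|k|\le2\rho$, and $w\ge c\rho^2$ by \eqref{E}. Then \eqref{local} gives
$D_\alpha(p)\ge c\rho-C\rho^2$.

(ii) Here $k=K-\delta p=O(\delta)$ and
$$
\delta^{-2}w(\delta p)\to\frac12\Bigl(l_\alpha
+\frac{l_\beta l_\gamma}{a_\alpha}\Bigr)|p|^2=\frac{\Lambda|p|^2}{2a_\alpha}.
$$
Insert this in \eqref{local} and use \eqref{Gamma}.
\end{proof}

\section{Spectrum of the operator $H(K)$}

Let $z<E_{\min}(K)$. In $L^2(\T^3)^3$ consider the multiplication operator
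$D=\operatorname{diag}(D_1,D_2,D_3)$ and the integral operator $B$ with kernel
$$
B_{\alpha\alpha}=0,\qquad
B_{\alpha\beta}(p,q)=(2\pi)^{-3}(E_{\alpha\beta}(p,q)-z)^{-1}.
$$
The Birman--Schwinger principle takes the following form.

\begin{lemma}\label{BS}
$N(K,z)=n(0,B-D)$. If all $D_\alpha$ are positive on $\T^3$, then
$T=D^{-1/2}BD^{-1/2}$ is a Hilbert--Schmidt operator and $N(K,z)=n(1,T)$.
\end{lemma}

\begin{proof}
The number $n(0,A)$ is the supremum of the dimensions of subspaces on which
the form of $A$ is positive definite. So it does not change when $A$ is
replaced by $G^*AG$ with $G$ boundedly invertible. Put
$R_0=(H_0(K)-z)^{-1}$, $J=(J_1,J_2,J_3)$,
$\mu=\operatorname{diag}(\mu_1,\mu_2,\mu_3)$ and $Y=R_0^{1/2}J\mu^{1/2}$. Then
$$
z-H(K)=R_0^{-1/2}(YY^*-1)R_0^{-1/2},\qquad
Y^*Y-1=\mu^{1/2}(B-D)\mu^{1/2},
$$
since $J^*R_0J-\mu^{-1}=B-D$. Also $n(1,YY^*)=n(1,Y^*Y)$ by polar
decomposition. This proves the first claim. For the second, note that
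$B-D=D^{1/2}(T-1)D^{1/2}$ and that $T$ has a continuous kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\tau$ be the supremum of those $z<E_{\min}(K)$ for which all $D_\alpha$
are positive on $\T^3$. By Lemma \ref{det}, $\tau\ge0$.

\emph{Step 1: $\tau<E_{\min}(K)$ and $\tau_\ess(K)\le\tau$.}
Take a resonant $\alpha$ and a minimum point $p$ of $w$. The gradient of $w$
at $K$ is $l_\alpha\nabla\eps(K)\ne0$, so $k=K-p\neq0$. Thus
$r(k^{(j)})\le a_\alpha$ for all $j$, with strict inequality for some $j$.
As $z\uparrow E_{\min}(K)$ we have $w(p)\downarrow0$, and \eqref{u} shows that
$\lim\langle u^{-1}\rangle>\langle(a_\alpha\eps)^{-1}\rangle=\mu_\alpha^{-1}$.
So $D_\alpha(p)$ becomes negative, and $\tau<E_{\min}(K)$.

If $\tau<z<E_{\min}(K)$, some $D_\alpha$ is negative on a nonempty open set.
Since $B_{\alpha\alpha}=0$, the form of $B-D$ is positive definite on the
vectors whose only nonzero component is the $\alpha$-th and is supported in
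that set. Hence $N(K,z)=\infty$, and so $\tau_\ess(K)\le\tau$.

\emph{Step 2: for $z=\tau$, every zero of $D_\alpha\ge0$ is a nondegenerate
minimum.}
At a zero $p$, \eqref{convex} forces $l_\alpha\eps(p)\le\tau\le C|K|^2$. So
$|p|+|k|\le C|K|$ and $0<w\le C|K|^2$. Since $u$ is comparable to $w+|q|^2$,
$$
\langle u^{-1}\rangle\le C,\qquad
\langle u^{-2}\rangle\ge cw^{-1/2}\ge c/|K| .
$$
Let primes denote derivatives in $p$ along a unit vector. For small $K$,
\eqref{u} gives
$$
u'=w'+O(|K|u),\qquad u''=w''+O(u),\qquad w''\ge c .
$$
From $0=D_\alpha'=\langle u'u^{-2}\rangle$ we get $|w'|\le C|K|w^{1/2}$, and
hence $(u')^2\le C|K|^2u$. Consequently, for small $K$,
$$
D_\alpha''=\langle u''u^{-2}\rangle-2\langle(u')^2u^{-3}\rangle
\ge(c-C|K|^2)\langle u^{-2}\rangle-C>0 .
$$

\emph{Step 3.}
By Step 2, each $D_\alpha(K,\tau;\cdot)$ has finitely many zeros, all
quadratic, so its reciprocal is integrable over $\T^3$. For $z<\tau$,
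Lemma \ref{BS} and monotonicity in $z$ bound $N(K,z)$ by
$$
\|T\|_{\rm HS}^2\le\frac{C}{(E_{\min}(K)-\tau)^2}
\Bigl(\sum_\alpha\int_{\T^3}\frac{dp}{D_\alpha(K,\tau;p)}\Bigr)^2<\infty .
$$
Letting $z\uparrow\tau$ gives $N(K,\tau)<\infty$. By Step 1,
$\tau_\ess(K)=\tau$.
\end{proof}

\section{Asymptotics for the number of eigenvalues of $H(K)$}

Put $f(s)=s^{-2}$ for $s>1$ and $f(s)=0$ for $s\le1$. Let $A$ be a bounded
integral operator with a real symmetric kernel whose columns
$A_X=A(\cdot,X)$ are square integrable. We define its \emph{density} by
$$
d_A(X)=\bigl(f(A)A_X,A_X\bigr),\qquad\text{so that}\quad
0\le d_A(X)\le\|A_X\|^2 .
$$
Suppose $A$ is Hilbert--Schmidt, with orthonormal eigenfunctions $\psi_j$ and
eigenvalues $s_j$. Then $|(A_X,\psi_j)|=|s_j\psi_j(X)|$, so
$d_A=\sum_{s_j>1}|\psi_j|^2$ almost everywhere, and
\begin{equation}\label{count}
n(1,A)=\int d_A(X)\,dX .
\end{equation}

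Let $\Omega=\{1,2,3\}\times\Sp^2$, with the product of counting measure and
surface measure. We write $\omega=(\alpha,\xi)$, $\omega'=(\beta,\xi')$ for its
points, allowing $\alpha=\beta$ here.

\begin{lemma}\label{cont}
Let $A_n$, $A$ be operators in $L^2(\R\times\Omega)$ with real symmetric
kernels. Suppose that $|A_n(x,\omega;y,\omega')|\le Ce^{-|x-y|}$, that the
kernels of $A_n$ converge pointwise to that of $A$, and that $1$ is not an
eigenvalue of $A$. Then $d_{A_n}(X)\to d_A(X)$ for every $X$.
\end{lemma}

\begin{proof}
By Young's inequality the operators are uniformly bounded. By dominated
convergence, $v_n=(A_n)_X$ tends to $v=A_X$ in $L^2$. Likewise, for $g\in L^2$,
$A_ng\to Ag$ pointwise and then in $L^2$, a majorant being
$Ce^{-|\cdot|}*\int_\Omega|g|\,d\omega$. Hence
$(A_n^mv_n,v_n)\to(A^mv,v)$ for all $m\ge0$. By the Weierstrass theorem, the
spectral measure of $A_n$ at $v_n$ converges weakly to that of $A$ at $v$.
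The latter has no atom at $1$, the only discontinuity of the bounded
function $f$. So the integrals of $f$ converge.
\end{proof}

We now introduce the limit operator. For $\alpha\ne\beta$ define
$\theta=\theta_{\alpha\beta}\in(0,\pi/2)$ by
$\sin\theta=l_\gamma/\sqrt{a_\alpha a_\beta}$, so that
$\cos\theta=\sqrt{\Lambda/(a_\alpha a_\beta)}$. Put
\begin{equation}\label{S}
S(x;\omega,\omega')=\frac1{4\pi^2\cos\theta\,(\cosh x+\sin\theta\;\xi\cdot\xi')}
\end{equation}
if $\alpha\ne\beta$ and both are resonant, and $S(x;\omega,\omega')=0$
otherwise. Let $S$ be the operator in $L^2(\R\times\Omega)$ with kernel
$S(x-y;\omega,\omega')$. The Fourier transform in $x$ turns $S$ into
multiplication by the Hilbert--Schmidt operators $\widehat S(\lambda)$ in
$L^2(\Omega)$ with kernels $\int e^{-i\lambda x}S(x;\omega,\omega')\,dx$. For
real $\lambda$ these kernels are real and symmetric. Set
\begin{equation}\label{U0}
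\cU_0=\frac1{4\pi}\int_\R n(1,\widehat S(\lambda))\,d\lambda .
\end{equation}

\begin{lemma}\label{limit}
The number $1$ is not an eigenvalue of $S$. Moreover,
$$
\int_\Omega d_S(0,\omega)\,d\omega=2\cU_0\qquad\text{and}\qquad
0<\cU_0<\infty .
$$
\end{lemma}

\begin{proof}
Since $0\le S(x;\omega,\omega')\le Ce^{-|x|}$, the function
$\widehat S(\lambda)$ is analytic for $|\operatorname{Im}\lambda|<1$. By the
Riemann--Lebesgue lemma it tends to zero in norm as $\lambda\to\pm\infty$.
The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states that if a
compact-operator-valued function $F$ is analytic on a domain and $1-F$ is
invertible at one point, then $1-F$ is invertible off a discrete set. So
$1-\widehat S(\lambda)$ is invertible for almost all real $\lambda$, and
$Sg=g$ implies $\widehat g=0$.

The Fourier transform of the column $S_{(0,\omega)}$ is the column
$\widehat S(\lambda)_\omega$. By Plancherel's theorem and \eqref{count},
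$$
\int_\Omega d_S(0,\omega)\,d\omega
=\frac1{2\pi}\int_\R\int_\Omega d_{\widehat S(\lambda)}(\omega)\,d\omega\,d\lambda
=2\cU_0 .
$$
The left side is finite because $d_S(0,\omega)\le\|S_{(0,\omega)}\|^2\le C$.

Finally, let $\alpha\ne\beta$ be resonant. As $\xi\cdot\xi'$ has mean zero over
the sphere, Jensen's inequality gives
$$
\int_\R\int_{\Sp^2}S(x;\omega,\omega')\,d\xi'\,dx
\ge\frac{4\pi}{4\pi^2\cos\theta}\int_\R\frac{dx}{\cosh x}=\frac1{\cos\theta}>1 .
$$
Thus $(\widehat S(0)v,v)>\|v\|^2$ for the indicator function $v$ of
$\{\alpha,\beta\}\times\Sp^2$. By continuity,
$n(1,\widehat S(\lambda))\ge1$ near $\lambda=0$, and so $\cU_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(K,z)$ run through any sequence with $z\le0$ and
$0<\rho=(|K|^2+|z|)^{1/2}\to0$, and put $R=|\log\rho|$. By Lemmas
\ref{det}(i) and \ref{BS}, $N(K,z)=n(1,T)<\infty$. Use the variables
$$
p=\sqrt{a_\alpha}\,e^{-x}\xi,\qquad q=\sqrt{a_\beta}\,e^{-y}\xi' .
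$$
Since $dp=|p|^3dx\,d\xi$, the map $v\mapsto|p|^{3/2}v_\alpha(p)$, extended by
zero, embeds $L^2(\T^3)^3$ isometrically in $L^2(\R\times\Omega)$. It carries
$T$ to the operator $A$ with kernel
$$
A(x,\omega;y,\omega')=\frac{|p|^{3/2}|q|^{3/2}}
{(2\pi)^3\sqrt{D_\alpha(p)D_\beta(q)}\,(E_{\alpha\beta}(p,q)-z)}
$$
for $\alpha\neq\beta$ and $p,q\in(-\pi,\pi]^3$, and zero otherwise. By
\eqref{count},
$$
N(K,z)=\int_\R d(x)\,dx,\qquad d(x)=\int_\Omega d_A(x,\omega)\,d\omega .
$$

\emph{The upper bound.} By \eqref{E} and Lemma \ref{det}(i),
\begin{equation}\label{bound}
\begin{aligned}
0\le A(x,\omega;y,\omega')
&\le C\Bigl(\frac{|p|}{|p|+\rho}\Bigr)^{1/2}\frac{|p||q|}{|p|^2+|q|^2}\\
&\le C\min\{1,e^{(R-x)/2}\}\,e^{-|x-y|}.
\end{aligned}
\end{equation}
Hence $0\le d(x)\le C\min\{1,e^{R-x}\}$. Also $d(x)=0$ for $x<-C$, where $p$
lies outside the cube. Therefore
\begin{equation}\label{mean}
N(K,z)=R\int_0^1d(\sigma R)\,d\sigma+O(1).
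\end{equation}

\emph{The pointwise limit.} Fix $\sigma\in(0,1)$. Translating $x$ and $y$ by
$\sigma R$ multiplies $p$ and $q$ by $\delta=\rho^\sigma$. Here $\delta\to0$ and
$\rho/\delta\to0$, so
\begin{align*}
\delta^{-2}\bigl(E_{\alpha\beta}(\delta p,\delta q)-z\bigr)
&\to\tfrac12\bigl(a_\beta|p|^2+a_\alpha|q|^2\bigr)+l_\gamma\,p\cdot q\\
&=\sqrt{a_\alpha a_\beta}\,|p||q|
\bigl(\cosh(x-y)+\sin\theta\;\xi\cdot\xi'\bigr).
\end{align*}
Together with Lemma \ref{det}(ii) and \eqref{S}, this gives
$$
A(x+\sigma R,\omega;\,y+\sigma R,\omega')\to S(x-y;\omega,\omega')
$$
at every point. By \eqref{bound} and Lemma \ref{limit}, Lemma \ref{cont}
applies to these translated kernels. Translation is unitary, so their
density at $(0,\omega)$ is $d_A(\sigma R,\omega)$. Thus
$d_A(\sigma R,\omega)\to d_S(0,\omega)$.

Bounded convergence in $(\sigma,\omega)$ in \eqref{mean}, and Lemma
\ref{limit}, now yield
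$$
\frac{N(K,z)}R\to\int_\Omega d_S(0,\omega)\,d\omega=2\cU_0 .
$$
This is \eqref{joint}, because $2R=|\log(|K|^2+|z|)|$. Taking $K=0$ or $z=0$
gives the two particular limits. Lastly, $N(0,z)$ is finite for $z<0$ and
unbounded as $z\to-0$. So the negative spectrum of $H(0)$ consists of
infinitely many eigenvalues of finite multiplicity accumulating only at
zero, and $\tau_\ess(0)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. I. Abdullaev and S. N. Lakaev, Asymptotics of the discrete
spectrum of the three-particle Schr\"odinger difference operator on a
lattice, Theoret. and Math. Phys. 136 (2003), 1096--1109.

\bibitem{ADL} S. Albeverio, G. F. Dell'Antonio and S. N. Lakaev, Asymptotics
for the number of eigenvalues of three-particle Schr\"odinger operators on
lattices, arXiv:math/0703191.

\bibitem{ALM} S. Albeverio, S. N. Lakaev and Z. I. Muminov, Schr\"odinger
operators on lattices. The Efimov effect and discrete spectrum asymptotics,
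Ann. Henri Poincar\'e 5 (2004), 743--772. Theorem numbers refer to
arXiv:math-ph/0312026.

\bibitem{BT} G. Basti and A. Teta, Efimov effect for a three-particle system
with two identical fermions, Ann. Henri Poincar\'e 18 (2017), 3975--4003.

\bibitem{Ef} V. Efimov, Energy levels arising from resonant two-body forces
in a three-body system, Phys. Lett. B 33 (1970), 563--564.

\bibitem{Fe} E. Fedele, The spectral density of Hankel operators with
piecewise continuous symbols, arXiv:1903.11572.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the eigen-values of
certain Hermitian forms, J. Rational Mech. Anal. 2 (1953), 767--800.

\bibitem{La} S. N. Lakaev, The Efimov effect of a system of three identical
quantum lattice particles, Funct. Anal. Appl. 27 (1993), 166--175.

\bibitem{La26} S. N. Lakaev, Efimov effect in an internal spectral gap of a
three-particle lattice Hamiltonian, arXiv:2610.26284.

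\bibitem{OS} Yu. N. Ovchinnikov and I. M. Sigal, Number of bound states of
three-body systems and Efimov's effect, Ann. Physics 123 (1979), 274--295.

\bibitem{PF} L. Pastur and A. Figotin, Spectra of Random and Almost-Periodic
Operators, Springer, Berlin, 1992.

\bibitem{Pu} A. Pushnitski, The spectral density of Hardy kernel matrices,
arXiv:2103.12642.

\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics I:
Functional Analysis, Academic Press, New York, 1980.

\bibitem{So} A. V. Sobolev, The Efimov effect. Discrete spectrum asymptotics,
Comm. Math. Phys. 156 (1993), 101--126.

\bibitem{Ta1} H. Tamura, The Efimov effect of three-body Schr\"odinger
operators, J. Funct. Anal. 95 (1991), 433--459.

\bibitem{Ta2} H. Tamura, The Efimov effect of three-body Schr\"odinger
operators: asymptotics for the number of negative eigenvalues, Nagoya Math.
J. 130 (1993), 55--83.

\bibitem{Ya} D. R. Yafaev, On the theory of the discrete spectrum of the
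three-particle Schr\"odinger operator, Math. USSR-Sb. 23 (1974), 535--559.

\end{thebibliography}

\end{document}
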